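\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Ext}{Ext}
\def\CP{\mathbb{C}\mathbb{P}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Sectional category and projective unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq 5$ be a prime dividing $n$, with $n\geq p(p-1)$. We prove that the universal covering of $PU(n)$ has sectional category at least $2p(p-2)$, and that the Lusternik-Schnirelmann category and the topological complexity of $PU(n)$ are at least $3p(p-2)$. When $p^2$ does not divide $n$, mod $p$ cohomology only gives about $2p$ and $n+2p$. It follows that $\cat PU(n)=3n-O(\sqrt n)$ for $n=p(p\pm1)$. Thus the upper bound of Iwase, Mimura and Nishimoto is asymptotically attained away from prime powers, by groups whose cohomological lower bound is asymptotically a third of the true value.
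\end{abstract}

\section*{Introduction.}

The sectional category $\secat(f)$ of a fibration $f:E\to B$ is the smallest $k$ for which $f$ has local sections over $k+1$ open sets covering $B$. It goes back to A. Schwarz \cite{Sch}. Two special cases are the Lusternik-Schnirelmann category $\cat X$ and Farber's topological complexity $\TC(X)$ \cite{Far}, and these two agree when $X$ is a connected Lie group \cite{Far2}.

The usual lower bounds for these numbers come from products in cohomology. Garc\'{\i}a Calcines and Vandembroucq \cite{GV} obtained a finer one, the weak sectional category, by asking whether a diagonal map into a smash power is essential. Their main example is built on the group $Sp(2)$, whose category exceeds its cup-length by one \cite{Schwe}. One would like to know how much homotopy theory can add to cohomology for the spaces one actually wants to compute. The traditional test, which is part of the first problem on Ganea's list \cite{Gan}, is the category of the compact Lie groups.

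Singhof \cite{Sin} proved that $\cat SU(n)=n-1$. For the adjoint group, Iwase, Mimura and Nishimoto \cite{IMN} proved that
\begin{equation}\label{upper}
\cat PU(n)\leq 3(n-1)\qquad\mbox{for all }n,
\end{equation}
with equality when $n$ is a prime power, and suggested that this bound might be best possible. For general $n$, the mod $p$ cohomology rings \cite{BB}, counted with category weights \cite{FH}, give
\begin{equation}\label{classical}
\cat PU(n)\geq (n-1)+2(q-1),
\end{equation}
where $q$ is the largest prime power dividing $n$. When $q$ is small compared with $n$, these estimates differ by a factor close to $3$. We show that once $n$ reaches $p(p-1)$, a prime factor $p$ of $n$ has nearly the effect that $p^2$ would have.

\medskip
\textbf{Theorem.} Let $p\geq5$ be a prime and let $\Gamma$ be a central subgroup of $SU(n)$ of order divisible by $p$. If $n\geq p(p-1)$, then
\begin{enumerate}
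\item[(a)] $\secat\big(SU(n)\to SU(n)/\Gamma\big)\geq 2p(p-2)$;
\item[(b)] $\cat (SU(n)/\Gamma)=\TC(SU(n)/\Gamma)\geq 3p(p-2)$.
\end{enumerate}

Both estimates are asymptotically sharp when $n$ is close to $p^2$.

\medskip
\textbf{Corollary.} For $n=p(p-1)$ and for $n=p(p+1)$, with $p$ prime,
$$\cat PU(n)=\TC(PU(n))=3n-O(\sqrt n),$$
and the universal covering of $PU(n)$ has sectional category $2n-O(\sqrt n)$.

\medskip
For these $n$ the bound (\ref{classical}) is only $n+O(\sqrt n)$. So the category of a simple Lie group can exceed its cohomological bound by an amount proportional to the rank. As far as we know, this is the first asymptotic determination of $\cat PU(n)$ along integers other than prime powers. We do not obtain exact values, and (b) improves on (\ref{classical}) only when $n<3p^2$. Part (a) has no such restriction: it roughly squares the cohomological bound for a positive proportion of all $n$.

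\medskip
As in \cite{GV}, we study a diagonal map into a smash product, but we work stably and give an Euler class its category weight. Let $L$ be the canonical line bundle over $PU(n)$. If $p$ divides $n$ exactly once, the Euler class of $pL$ vanishes in mod $p$ cohomology, and even in $BP$. It survives in stable cohomotopy, and we prove that so does its power of exponent $p-2$. The reason is the non-triviality of the product $\alpha_1\beta_1^{(p-3)/2}$, in the form of a computation in the cohomology of the algebra generated by the Steenrod operation $P^1$.

Several ingredients are borrowed. Stable obstructions to equivariant maps go back to Conner and Floyd \cite{CF}, and generalized cohomology was applied to the category of Lie groups by Iwase and Mimura \cite{IM}. Antisymmetrization over fewer than $p$ cells is familiar from Cohen and Neisendorfer \cite{CN}. Lemma \ref{theta} is closely related to the mod $p$ decompositions of Kishimoto and Kono \cite{KK}.

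Section 1 contains the lower bound by Euler classes. In Section 2 we construct stable maps out of and into $PU(n)$, and in Section 3 we use them to detect a long product. Section 4 gives the applications.

Throughout, $\cat$, $\secat$ and $\TC$ are normalized. Spectra are localized at $p$, a pointed space is identified with its suspension spectrum, and ordinary (co)homology has coefficients in $\F_p$. For the Adams-Novikov spectral sequence and the first stable stems we refer to \cite{Rav}.

\section{Euler classes and sectional category.}

The product of stable maps $f_i:X_+\to Y_i$ is the composite of the diagonal of $X$ with their smash product. A map defined on $X$ is regarded as a map on $X_+$ which is trivial on the base point. We begin with a form of the category weight argument of \cite{FH}.

\begin{lemma}\label{weight}
Let $X$ be a closed connected manifold and $\tilde X\to X$ a principal covering with finite group $\Gamma$. Let $\xi$ be the vector bundle associated with a real representation of $\Gamma$ of dimension $k$. Suppose that $u:X_+\to Y_0$ factors through the zero section $X_+\to X^\xi$.
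\begin{enumerate}
\item[(a)] If $u\neq0$, then $\secat(\tilde X\to X)\geq k$.
\item[(b)] If $u\cdot f_1\cdots f_s\neq 0$ for some stable maps $f_i:X\to Y_i$, then $\cat X\geq k+s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a union of $k$ open sets over each of which the covering is trivial. A partition of unity classifies the covering over $U$ by a map to $\Gamma^{*k}/\Gamma$, where $\Gamma^{*k}$ is the $k$-fold join. This complex has dimension $k-1$, so $\xi|_U$ has a nowhere zero section and $u|_U=0$. This proves (a).

Suppose that $X$ is covered by $k+s$ open sets which are contractible in $X$. Then $u$ vanishes on the union of the first $k$ of them, and $f_i$ vanishes on the $(k+i)$-th. So the product is zero.
\end{proof}

We recall the computation of Baum and Browder \cite{BB}. Let $\Gamma$ be a central subgroup of $SU(n)$, and let $L$ be the complex line bundle over $SU(n)/\Gamma$ associated with $\Gamma\subset S^1$. If an odd prime $p$ divides $|\Gamma|$ and $q$ is the largest power of $p$ dividing $n$, then
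\begin{equation}\label{BB}
H^*(SU(n)/\Gamma)=\F_p[y]/(y^q)\otimes\Lambda(z_1,\dots,\widehat{z_q},\dots,z_n),
\end{equation}
where $y=c_1(L)$ and $z_i$ has degree $2i-1$.

\medskip
From here to the end of Section 3 we assume that
$$p\geq5,\qquad n=pm,\qquad p\nmid m,\qquad m\geq p-1.$$
We write $G=U(n)$ and $X=PU(n)$, and we let $\pi:G\to X$ be the projection. There is a fibration sequence
$$G\stackrel{\pi}{\longrightarrow}X\stackrel{c}{\longrightarrow}BS^1\longrightarrow BG,$$
in which $c$ classifies $L$ and the last map is induced by the inclusion of the centre. In particular $nL$ is trivial.

The oriented $p$-local stable spherical fibrations over $X$ form a finite $p$-group, in which the class of $pL$ is killed by $m$. So this class is zero, and there is a stable map $X^{pL}\to S^{2p}$ whose degree on each fibre is a unit. We fix such a map and define
$$e:X_+\longrightarrow X^{pL}\longrightarrow S^{2p},$$
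the first arrow being the zero section. The power $e^N$ factors through the zero section of $pNL$. Since $L$ is trivial over $G$, we have $e\pi=0$. In particular we may regard $e$ as a map defined on $X$.

By the \emph{filtration} of a stable map we mean its Adams-Novikov filtration. It is superadditive under composition and smash product.

\begin{lemma}\label{BPnull}
The map $e$ has filtration at least $1$.
\end{lemma}

\begin{proof}
The image of $e$ in $BP^{2p}(X)$ is a unit multiple of the Chern class $c_p(pL)$. The total Chern class satisfies $c(pL)^m=1$ and $m$ is invertible. By induction on $i$, it follows that $c_i(pL)=0$ for all $i>0$.
\end{proof}

\section{Stable maps out of and into $PU(n)$.}

Let $Q=\Sigma(\CP^{n-1}_+)$ and let $r:Q\to G$ be the reflection map. It admits a stable retraction \cite{Jam}, \cite{Mil}. We denote by $x_j\in H^{2j+1}(Q)$, for $0\leq j<n$, the suspension of the $j$-th power of the generator of $H^2(\CP^{n-1})$. Thus
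\begin{equation}\label{P1}
P^1x_j=j\,x_{j+p-1},
\end{equation}
with $x_j=0$ for $j\geq n$. If $a_j\in H_{2j+1}(Q)$ is the dual class, then $r_*a_j$ spans the primitives of $H_{2j+1}(G)$. By \cite{MNT} there is a $p$-local stable splitting
$$Q\simeq S^1\vee Q_0\vee Q_1\vee\dots\vee Q_{p-2},$$
where $Q_i$ carries the classes $x_j$ with $j>0$ and $j\equiv i \pmod{p-1}$.

\subsection{Maps out of $PU(n)$}

\begin{lemma}\label{theta}
For $1\leq i\leq p-2$ there is a stable map $\theta_i:X\to Q_i$ such that the restriction of $\theta_i\pi r$ to $Q_i$ acts on $H_*(Q_i)$ as a non-zero scalar.
\end{lemma}

\begin{proof}
We complete all spaces at $p$. Let $k$ be a primitive root modulo $p$. Sullivan's unstable Adams operation \cite{Sul} is a map $\psi:BG\to BG$ which extends, up to homotopy, the self-map of the classifying space of the maximal torus induced by the $k$-th power map. Since $X$ is the homotopy fibre of $BS^1\to BG$, we obtain $\Psi:X\to X$ with $c\Psi\simeq k\cdot c$ and $\Psi\pi\simeq\pi\,\Omega\psi$.

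Define $d:X\to X$ by $d(x)=\Psi(x)x^{-k}$. As $c$ is an $H$-map, $cd$ is null, so $d\simeq\pi\varphi$ for some $\varphi:X\to G$. Now $\varphi\pi$ and the map $g\mapsto\Omega\psi(g)g^{-k}$ are two lifts of $d\pi$. They therefore differ by a map from $G$ to its centre, which kills $r_*a_j$ for $j>0$. Hence
$$(\varphi\pi)_*r_*a_j=(k^{j+1}-k)\,r_*a_j\qquad(j>0).$$
The scalar depends only on $j$ modulo $p-1$, and it is non-zero unless $p-1$ divides $j$.

Composing $\varphi$ with the stable retraction and the projection to $Q_i$ gives a map to the completion of $Q_i$ with the required effect. Since $X$ is finite, this map is congruent modulo $p$ to a map with values in $Q_i$ itself.
\end{proof}

\subsection{A test map}

Let $\tilde A$ be the skeleton of $Q_0$ with cells in dimensions $2k(p-1)+1$ for $1\leq k\leq p-1$. All these cells are present because $(p-1)^2<n$. We define $A$ and $\partial$ by the cofibre sequence
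$$S^{2p-1}\longrightarrow\tilde A\longrightarrow A\stackrel{\partial}{\longrightarrow}S^{2p}.$$

We take coefficients in the Smith-Toda complex $V=V(1)$, and use the following facts \cite{Tod}, \cite{Rav}.
\begin{enumerate}
\item[(i)] $BP_*V=BP_*/(p,v_1)$.
\item[(ii)] For $p\geq5$ there is a unital multiplication $V\wedge V\to V$.
\item[(iii)] In degrees at most $2p-1$, the only non-zero homotopy groups of $V$ are $\pi_0V=\F_p$ and $\pi_{2p-3}V=\F_p\cdot\alpha_1$.
\end{enumerate}
The unit $S^0\to V$ is omitted from the notation.

\begin{proposition}\label{test}
There is a stable map $\iota:A\to X\wedge V$ such that
\begin{enumerate}
\item[(a)] the composite $\tilde A\to A\to X\wedge V$ induces the same map in $BP$-homology as $\pi r|_{\tilde A}$;
\item[(b)] $(e\wedge1)\iota=u\,\partial$ for an integer $u$ prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Form the cofibre sequence
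$$S^{2p-1}\stackrel{\nu}{\longrightarrow}F\longrightarrow X\stackrel{e}{\longrightarrow}S^{2p}.$$
Let $C_\pi$ be the homotopy cofibre of $\pi$. The trivialization of $L$ over $G$ extends $e$ to a map $\bar e:C_\pi\to S^{2p}$, and this determines a stable lift $\ell:G\to F$ of $\pi$. If $\bar y\in H^2(C_\pi)$ is the relative Chern class of $L$, then $\bar e$ pulls the generator of $H^{2p}(S^{2p})$ back to a non-zero multiple of $\bar y^p$.

Put $a=r_*a_{p-1}\in H_{2p-1}(G)$. By (\ref{BB}), every class in $H^{2p-1}(X)$ is decomposable. Since $a$ is primitive, $\pi_*a=0$, and so $a$ is the boundary of a class $w\in H_{2p}(C_\pi)$. Let $z\in H^{2p-1}(G)$ be the suspension of the universal Chern class $c_p$, so that $\langle z,a\rangle\neq0$. The map $c:X\to BS^1$ is the principal $G$-fibration associated with $n$ copies of the universal line bundle. By naturality of the transgression, the coboundary of $z$ is
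$$\binom np\bar y^p=m\,\bar y^p\in H^{2p}(C_\pi).$$
Thus $\langle\bar y^p,w\rangle\neq0$, that is, $\bar e_*w\neq0$. It follows that
$$\ell_*a=u\,\nu_*[S^{2p-1}]$$
for some integer $u$ prime to $p$.

The class $\ell r|_{S^{2p-1}}-u\nu\in\pi_{2p-1}(F\wedge V)$ therefore maps to zero in $H_{2p-1}(F)$. By (iii) and the Atiyah-Hirzebruch spectral sequence, it comes from $H_2(F;\pi_{2p-3}V)$. Since $\pi_2(F\wedge V)=H_2(F)$, it has the form $b\circ\alpha_1$ with $b:S^2\to F\wedge V$.

The map $\alpha_1:S^{2p-1}\to S^2$ extends to a map $\alpha:\tilde A\to S^2$. Indeed the obstructions lie in the stems $2k(p-1)-2$ for $2\leq k\leq p-1$, and these vanish because the first non-zero $p$-local stem of positive even degree is $2p(p-1)-2$. The map $\ell r-b\alpha$ restricts to $u\nu$ on the bottom cell of $\tilde A$. We can therefore complete it to a map of cofibre sequences
$$\xymatrix{
S^{2p-1}\ar[r]\ar[d]_{u}&\tilde A\ar[r]\ar[d]^{\ell r-b\alpha}&A\ar[r]^{\partial}\ar@{.>}[d]^{\iota}&S^{2p}\ar[d]^{u}\\
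S^{2p-1}\wedge V\ar[r]_-{\nu\wedge1}&F\wedge V\ar[r]&X\wedge V\ar[r]_-{e\wedge1}&S^{2p}\wedge V.}$$
This gives (b). It also gives (a), because $BP_*\tilde A$ lies in odd degrees and so $\alpha$ is zero in $BP$-homology.
\end{proof}

\section{A non-trivial product.}

Let $R=\F_p[D]/(D^p)$, regarded as a Hopf algebra with $D$ primitive. It acts on mod $p$ cohomology with $D=P^1$. Its indecomposable modules are the Jordan blocks of lengths $1,\dots,p$. Recall that $\Ext_R(\F_p,\F_p)=\Lambda(h)\otimes\F_p[\beta]$, with $h$ and $\beta$ of cohomological degrees $1$ and $2$. We put
$$N=p-2.$$

\subsection{Two algebraic lemmas}

By (\ref{P1}), $H^*(\tilde A)$ is a single block of length $p-1$. Its submodule $M=H^*(A)$ is a block of length $N$. Let $\tau\in\Ext^1_R(\F_p,M)$ be the class of the extension
$$0\longrightarrow H^*(A)\longrightarrow H^*(\tilde A)\longrightarrow H^*(S^{2p-1})\longrightarrow0.$$

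\begin{lemma}\label{tau}
The class $\tau^{\otimes N}\in\Ext^N_R(\F_p,M^{\otimes N})$ is not zero.
\end{lemma}

\begin{proof}
We may forget the internal grading. Use the free resolution of $\F_p$ with generators $g_0,g_1,\dots$ and differentials $dg_{2i+1}=Dg_{2i}$ and $dg_{2i+2}=D^{p-1}g_{2i+1}$. Then $\tau$ is represented by $g_1\mapsto u_0$, where $u_0$ generates $M$. Put $u_i=D^iu_0$, so that $u_0,\dots,u_{p-3}$ is a basis of $M$.

Write $D_1=D\otimes1$ and $D_2=1\otimes D$, and set
$$f=\sum_{i+j=p-2}(-1)^{i+1}D_1^iD_2^j.$$
Since $\binom{p-1}{i}\equiv(-1)^i$ modulo $p$, we have
$$(D_1+D_2)^{p-1}=D_2^{p-1}+D_1f=D_1^{p-1}-D_2f.$$
Hence a diagonal approximation is given in low degrees by
$$g_1\mapsto g_1\otimes g_0+g_0\otimes g_1,\qquad
g_2\mapsto g_2\otimes g_0+f(g_1\otimes g_1)+g_0\otimes g_2.$$
So $\tau\otimes\tau=\pm\beta\cdot\omega$, where
$$\omega=f(u_0\otimes u_0)=\sum_{i=1}^{p-3}(-1)^{i+1}u_i\otimes u_{p-2-i}.$$
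This element is annihilated by $D$, because $(D_1+D_2)f=D_1^{p-1}-D_2^{p-1}$. Writing $N=2t+1$, we obtain $\tau^{\otimes N}=\pm\beta^t\cdot\omega^{\otimes t}\otimes\tau$.

The determinant $\det:M^{\otimes N}\to\F_p$ is $R$-linear, since $D$ has trace zero. The image of $\omega$ in $\Lambda^2M$ is
$$2\sum_{i=1}^t(-1)^{i+1}u_i\wedge u_{p-2-i}.$$
Therefore $\det(\omega^{\otimes t}\otimes u_0)=\pm2^tt!\neq0$. It follows that $\det$ sends $\tau^{\otimes N}$ to a non-zero multiple of $h\beta^t$.
\end{proof}

By (\ref{P1}), the basis $x_0,\dots,x_{n-1}$ of $H^*(Q)$ breaks into strings $x_j,x_{j+p-1},\dots$, each of which spans a block. A string ends at the first index divisible by $p$, or when the next index would exceed $n-1$. We call a block \emph{useful} if its length is less than $p$ and its indices are not divisible by $p-1$. Let $s$ be the sum of the lengths of the useful blocks.

List the useful blocks, each one repeated as many times as its length. Let $i_1,\dots,i_s\in\{1,\dots,p-2\}$ be the corresponding residues of the indices modulo $p-1$, and put
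$$Z=Q_{i_1}\wedge\dots\wedge Q_{i_s}.$$
We write $\Sigma_k$ for the self-map of the spectrum $X^{\wedge k}$ which is the sum of all $k!$ permutations of the factors. Define
$$\kappa:Z\xrightarrow{\ (\pi r)^{\wedge s}\ }X^{\wedge s}\xrightarrow{\ \Sigma_s\ }X^{\wedge s}\xrightarrow{\ \theta_{i_1}\wedge\dots\wedge\theta_{i_s}\ }Z.$$

\begin{lemma}\label{kappa}
We have $s\geq p(p-2)$. Moreover, there are $R$-linear maps $\eta:\F_p\to H^*(Z)$ and $\varepsilon:H^*(Z)\to\F_p$ such that $\varepsilon\kappa^*\eta\neq0$.
\end{lemma}

\begin{proof}
The strings of length $p$ are those which start at an index $j=kp-1$ with $k\geq1$ and $j+(p-1)^2\leq n-1$. The last condition means $k\leq m-p+1$. So the shorter strings contain
$$pm-p(m-p+1)=p(p-1)$$
basis elements in all. Among the strings with indices divisible by $p-1$, only $\{x_0\}$ and the last one can be shorter than $p$. These two contain at most $p$ elements. Hence $s\geq p(p-2)$.

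By Lemma \ref{theta} and for degree reasons, $\kappa^*$ is a non-zero multiple of $\sum\mathrm{sgn}(\sigma)\sigma$, where $\sigma$ runs over the permutations of the tensor factors which preserve the residues $i_1,\dots,i_s$. The signs appear because all the classes $x_j$ have odd degree.

Each useful block $B$, of length $l_B$, has $l_B$ tensor factors of $H^*(Z)$ assigned to it. In these factors let $\eta(1)$ be the antisymmetrized tensor of the basis of $B$, and let $\varepsilon$ be the projection to $B^{\otimes l_B}$ followed by the determinant. Both maps are $R$-linear. A permutation contributes to $\varepsilon\kappa^*\eta$ only if it preserves the set of factors assigned to each block. So $\varepsilon\kappa^*\eta$ is a non-zero multiple of $\prod_B(l_B!)^2$, which is a unit since $l_B<p$.
\end{proof}

\subsection{Detecting the product}

Put $W=A^{\wedge N}\wedge Z$.

\begin{lemma}\label{exact}
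The map $\partial^{\wedge N}\wedge\kappa:W\to S^{2pN}\wedge Z\wedge V$ is essential and has filtration exactly $N$.
\end{lemma}

\begin{proof}
We regard the map as an element of $\pi_0(Y\wedge V)$, where $Y=W^\vee\wedge S^{2pN}\wedge Z$ and $W^\vee$ is the Spanier-Whitehead dual of $W$. The map $\partial$ is zero in $BP$-homology, and in the $1$-line of the Adams-Novikov spectral sequence it is represented by the extension defined by $\tilde A$. So our element has filtration at least $N$, and is represented by the product $[\partial]^N[\kappa]\in E_2^{N,N}(Y\wedge V)$.

Consider the map of Hopf algebroids
$$(BP_*,BP_*BP)\longrightarrow(\F_p,\F_p[t_1]/(t_1^p))$$
which kills $p$, all the $v_i$, and the $t_i$ with $i\geq2$. Since $BP_*Y$ is free, it induces a homomorphism
$$E_2(Y\wedge V)\longrightarrow\Ext_R\big(\F_p,\,M^{\otimes N}\otimes\mathrm{End}\,H^*(Z)\big)$$
which sends $[\partial]^N[\kappa]$ to $\pm\tau^{\otimes N}\otimes\kappa^*$. Apply the $R$-linear map $\mathrm{End}\,H^*(Z)\to\F_p$ given by $\phi\mapsto\varepsilon\phi\eta$. By Lemmas \ref{tau} and \ref{kappa}, the result is not zero. Thus $[\partial]^N[\kappa]\neq0$.

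Finally, the cells of $A^\vee\wedge S^{2p}$ have dimensions congruent to $1$ modulo $2p-2$, and those of $Z^\vee\wedge Z$ have dimensions divisible by $2p-2$. So $BP_*(Y\wedge V)$ is concentrated in a single residue class modulo $2p-2$, and $d_k=0$ for $2\leq k<2p-1$. As $N<2p-1$, no differential can hit filtration $N$.
\end{proof}

\begin{theorem}\label{product}
The product $e^{p-2}\cdot\theta_{i_1}\cdots\theta_{i_s}:X\to S^{2pN}\wedge Z$ is essential.
\end{theorem}

\begin{proof}
Put $k=N+s$. The product is $\Theta\bar\Delta_k$, where $\bar\Delta_k:X\to X^{\wedge k}$ is the reduced diagonal and
$$\Theta=e^{\wedge N}\wedge\theta_{i_1}\wedge\dots\wedge\theta_{i_s}.$$
By Lemma \ref{BPnull}, $\Theta$ has filtration at least $N$.

The group structure makes the spectrum $X_+$ a bialgebra in the stable homotopy category, with augmentation ideal $X$. Let $\mu:X^{\wedge k}\to X$ be the iterated product. The map $\pi r:Q\to X$ is primitive, because $Q$ is a suspension. Expanding the $k$-fold diagonal of a product of $k$ primitives, and keeping the terms in which no factor is the unit, we obtain
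\begin{equation}\label{primitive}
\bar\Delta_k\,\mu\,(\pi r)^{\wedge k}=\Sigma_k\,(\pi r)^{\wedge k}.
\end{equation}

Let $g:W\to X^{\wedge k}\wedge V$ be the smash product of $N$ copies of the map $\iota$ of Proposition \ref{test} with the restrictions of $\pi r$ to the $Q_{i_j}$, followed by an iterated multiplication $V^{\wedge N}\to V$. We omit identity maps of $V$ from the formulas. The map $\tilde A^{\wedge N}\wedge Z\to W$ is onto in $BP$-homology. So Proposition \ref{test}(a) and (\ref{primitive}) show that $(\bar\Delta_k\mu-\Sigma_k)g$ is zero in $BP$-homology. Since $BP_*W$ is free, this map has filtration at least $1$. Consequently
$$\Theta\bar\Delta_k\mu g\equiv\Theta\Sigma_kg\qquad\mbox{modulo filtration }N+1.$$

Expand the right hand side as a sum over permutations. If a permutation sends one of the last $s$ factors to one of the first $N$ places, its term vanishes, because $e\pi=0$. The other permutations preserve the first $N$ places. By Proposition \ref{test}(b), and since permutations act trivially on $(S^{2p})^{\wedge N}$, we get
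$$\Theta\Sigma_kg=N!\,u^N\,(\partial^{\wedge N}\wedge\kappa).$$
The coefficient is a unit because $N<p$. By Lemma \ref{exact}, this map does not have filtration $N+1$. Hence $\Theta\bar\Delta_k\mu g\neq0$, and so $\Theta\bar\Delta_k\neq0$.
\end{proof}

\section{Category and topological complexity.}

We now drop the assumptions on $n$ made in Section 1.

\begin{theorem}\label{main}
Let $p\geq5$ be a prime and let $\Gamma$ be a central subgroup of $SU(n)$ of order divisible by $p$. If $n\geq p(p-1)$, then
\begin{enumerate}
\item[(a)] $2p(p-2)\leq\secat\big(SU(n)\to SU(n)/\Gamma\big)\leq2n-1$;
\item[(b)] $3p(p-2)\leq\cat(SU(n)/\Gamma)=\TC(SU(n)/\Gamma)\leq3(n-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking the first column of a matrix gives a $\Gamma$-map $SU(n)\to S^{2n-1}$. So the covering is pulled back from a lens space of dimension $2n-1$, which gives the upper bound in (a). In (b), the equality is \cite{Far2}. The upper bound follows from (\ref{upper}), since category does not increase on passing to a connected covering.

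Suppose first that $p^2$ divides $n$, and let $q\geq p^2$ be the largest power of $p$ dividing $n$. By (\ref{BB}), the product of the Euler class $y^{q-1}$ of $(q-1)L$ with $n-1$ classes of odd degree is not zero. Lemma \ref{weight} gives the lower bounds $2(q-1)\geq2p(p-2)$ and $2(q-1)+n-1\geq3p(p-2)$.

Suppose now that $p$ divides $n$ exactly once, so that Theorem \ref{product} applies. The homomorphism $SU(n)/\Gamma\to PU(n)$ is a covering of degree prime to $p$ between connected groups, hence a $p$-local stable equivalence. So the product of Theorem \ref{product} remains essential on $SU(n)/\Gamma$, and therefore so does $e^{p-2}$. This last map factors through the zero section of $p(p-2)L$, a bundle of real rank $2p(p-2)$ associated with a representation of $\Gamma$. Since $s\geq p(p-2)$, Lemma \ref{weight} gives both lower bounds.
\end{proof}

\begin{corollary}
Let $p\geq5$ be a prime.
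\begin{enumerate}
\item[(a)] If $n=p(p-1)$, then $3n-3p\leq\cat PU(n)=\TC(PU(n))\leq3n-3$.
\item[(b)] If $n=p(p+1)$, then $3n-9p\leq\cat PU(n)=\TC(PU(n))\leq3n-3$.
\end{enumerate}
In both cases $2n-6p\leq\secat(SU(n)\to PU(n))\leq2n-1$.
\end{corollary}

The integers for which (\ref{upper}) is nearly attained in this way are, up to a constant, at least as numerous as the prime powers.

\begin{corollary}
For each $0<\epsilon<1$ there is $c>0$ such that, for all large $x$, at least $cx/\log x$ integers $n\leq x$ are not prime powers and satisfy $\cat PU(n)\geq(3-\epsilon)n$.
\end{corollary}

\begin{proof}
Take $n=pm$, where $p$ is a prime between $\sqrt x/4$ and $\sqrt x/2$ and $p<m\leq(1+\epsilon/4)p$. Such an $n$ is at most $x$ and is not a prime power. For large $x$ we have $3p(p-2)\geq(3-\epsilon)n$, and each $n$ arises from at most two primes $p$. The count follows from the prime number theorem.
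\end{proof}

Finally, we turn to part (a) of Theorem \ref{main}, which is a Borsuk-Ulam theorem for the unitary groups.

\begin{corollary}
Let $p\geq5$ be a prime dividing $n$, with $n\geq p(p-1)$, and let $\Z/p$ act on $SU(n)$ by scalars. If there is an equivariant map from $SU(n)$ to a free $\Z/p$-complex of dimension $k$, then $k\geq2p(p-2)$.
\end{corollary}

\begin{proof}
Such a map exhibits $SU(n)\to SU(n)/(\Z/p)$ as the pullback of a covering over a $k$-dimensional complex. Its sectional category is then at most $k$.
\end{proof}

When $p^2$ does not divide $n$, the ring (\ref{BB}) only gives $k\geq2p-1$. This gap is common. By Dickman's theorem \cite{Ten}, the integers $n$ whose largest prime factor $P$ is at most $\sqrt n$ have density $1-\log2$, and for almost all of them $P$ is also the largest prime power dividing $n$. For these $n$, the cohomology of $PU(n)$ modulo the various primes bounds the sectional category of the universal covering below by $2P-1$, whereas Theorem \ref{main} gives $2P(P-2)$.

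\begin{thebibliography}{99}

\bibitem{BB} P.F. Baum and W. Browder. The cohomology of quotients of classical groups. \textit{Topology} 3 (1965), 305-336.

\bibitem{CN} F.R. Cohen and J.A. Neisendorfer. A construction of $p$-local $H$-spaces. Lecture Notes in Mathematics \textbf{1051} (1984), 351-359.

\bibitem{CF} P.E. Conner and E.E. Floyd. Fixed point free involutions and equivariant maps II. \textit{Trans. Amer. Math. Soc.} 105 (1962), 222-228.

\bibitem{FH} E. Fadell and S. Husseini. Category weight and Steenrod operations. \textit{Bol. Soc. Mat. Mexicana} 37 (1992), 151-161.

\bibitem{Far} M. Farber. Topological complexity of motion planning. \textit{Discrete Comput. Geom.} 29 (2003), 211-221.

\bibitem{Far2} M. Farber. Instabilities of robot motion. \textit{Topology Appl.} 140 (2004), 245-266.

\bibitem{Gan} T. Ganea. Some problems on numerical homotopy invariants. Lecture Notes in Mathematics \textbf{249} (1971), 23-30.

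\bibitem{GV} J.M. Garc\'{\i}a Calcines and L. Vandembroucq. Weak sectional category. arXiv:0901.4426.

\bibitem{IM} N. Iwase and M. Mimura. L-S categories of simply-connected compact simple Lie groups of low rank. arXiv:math/0202122.

\bibitem{IMN} N. Iwase, M. Mimura and T. Nishimoto. Lusternik-Schnirelmann category of non-simply connected compact simple Lie groups. \textit{Topology Appl.} 150 (2005), 111-123.

\bibitem{Jam} I.M. James. \textit{The topology of Stiefel manifolds}. London Math. Soc. Lecture Note Series \textbf{24}, 1976.

\bibitem{KK} D. Kishimoto and A. Kono. Mod $p$ decompositions of non-simply connected Lie groups. \textit{J. Math. Kyoto Univ.} 48 (2008), 1-5.

\bibitem{Mil} H. Miller. Stable splittings of Stiefel manifolds. \textit{Topology} 24 (1985), 411-419.

\bibitem{MNT} M. Mimura, G. Nishida and H. Toda. Localization of CW-complexes and its applications. \textit{J. Math. Soc. Japan} 23 (1971), 593-624.

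\bibitem{Rav} D.C. Ravenel. \textit{Complex cobordism and stable homotopy groups of spheres}. Second edition, AMS Chelsea, 2004.

\bibitem{Sch} A. Schwarz. The genus of a fiber space. \textit{A.M.S. Transl.} 55 (1966), 49-140.

\bibitem{Schwe} P.A. Schweitzer. Secondary cohomology operations induced by the diagonal mapping. \textit{Topology} 3 (1965), 337-355.

\bibitem{Sin} W. Singhof. On the Lusternik-Schnirelmann category of Lie groups. \textit{Math. Z.} 145 (1975), 111-116.

\bibitem{Sul} D. Sullivan. Genetics of homotopy theory and the Adams conjecture. \textit{Ann. of Math.} 100 (1974), 1-79.

\bibitem{Ten} G. Tenenbaum. \textit{Introduction to analytic and probabilistic number theory}. Cambridge University Press, 1995.

\bibitem{Tod} H. Toda. On spectra realizing exterior parts of the Steenrod algebra. \textit{Topology} 10 (1971), 53-65.

\end{thebibliography}
\end{document}
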